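# Almost sixth-order Fourier path-integral Monte Carlo for dissipative many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the systematic error of Fourier path-integral Monte Carlo for many-body systems with Caldeira–Leggett dissipation. With the usual Matsubara weights and Ohmic damping, the error at Trotter number $P$ is of order $P^{-2}\ln P$ even for a harmonic oscillator. We prove that for Ohmic and Drude baths it can be reduced to $O(P^{-6+\delta})$, for any $\delta>0$, by changing the weights and partially averaging the potential. The action keeps $P$ variables per site and $P$ potential evaluations, has a positive Boltzmann factor, and contains no force terms. The new weights do not depend on the potential, and the bound on the free energy per site is nonperturbative and uniform in the system size. The construction uses the dissipation itself: logarithms that the bath produces in the short-time propagator cancel an error term of fixed sign. The result covers the damped double well and the dissipative $\phi^4$ lattice in any dimension.

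## I. Introduction

Josephson devices and other mesoscopic systems are strongly coupled to their surroundings, and this coupling changes their quantum thermodynamics. In the Caldeira–Leggett description [1] it adds to the Euclidean action a term that is nonlocal in time but diagonal in Matsubara frequency. Capriotti, Cuccoli, Fubini, Tognetti and Vaia [2] therefore formulated path-integral Monte Carlo (PIMC) in terms of the Fourier components of a path with $P$ time slices. They removed the Trotter error by numerical extrapolation, helped by a harmonic correction. Cluster algorithms later improved the sampling of such discretized actions [3].

Much more is known about the Trotter error in the absence of dissipation. Splittings with positive coefficients have order at most two [4], and Ref. [5] gives rigorous bounds for the primitive one. Higher orders follow if the action is enlarged by force terms [6], higher derivatives of the potential [7], cumulants [8], or extrapolating factors [9].

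If the action is to remain a Gaussian part plus a sum of potential values, the known orders are lower. Partial averaging [10] has order three [11]. Predescu [12] reached order four by designing the Gaussian covariance, and left higher orders open. The economised path integrals [13] fit the normal-mode frequencies to harmonic data. The idea of adjusting the covariance comes from these works, none of which treats a dissipative kernel.

Here we show that with dissipation an action of this simple form can have any order below six. The strategy of cancelling discretization errors in order of short-distance dimension is Symanzik's [14]. The new ingredient is the use of the logarithmic terms of the damped propagator to do so.

Section II defines the model and states the result, and Section III constructs the weights. Section IV bounds the error of an arbitrary Feynman graph. Section V turns this into a bound for the interacting system, without assuming that perturbation theory converges. Section VI gives applications and limitations.

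## II. Path integral for the dissipative system

### A. Formalism

We set $\hbar$ and the mass equal to one and fix the inverse temperature $\beta$. There are $M$ coordinates, coupled to identical independent baths whose damping function has Laplace transform $\gamma(z)$. We separate from the potential a term $\omega^2q_i^2/2$ on each site, with any fixed $\omega>0$. The free paths are then independent and Gaussian, with covariance

$$
C(\tau)=\frac1\beta\sum_{n\in\mathbb Z}G_ne^{i\nu_n\tau},\qquad
G(\nu)=\frac1{\nu^2+\omega^2+|\nu|\gamma(|\nu|)},
\tag{1}
$$

where $\nu_n=2\pi n/\beta$ and $G_n=G(\nu_n)$. Writing $\mathbb E$ for Gaussian averages, the partition function relative to that of $M$ damped oscillators is

$$
Z=\mathbb E\exp\Big[-\int_0^\beta V(q(u),u)\,du\Big].
\tag{2}
$$

A periodic dependence on $u$ is allowed so that $V$ can include sources.

We take $V=\sum_i[v_i(q_i,u)+\tilde v_i(q,u)]$. Each $\tilde v_i$ depends on a set $S_i$ of at most $z$ sites, and each site belongs to at most $z$ such sets. All terms are smooth, and their derivatives of order $j\ge0$ are bounded by $K_j(1+|q|)^p$, where $q$ stands for their arguments and $p\ge1$ is fixed. For stability we require, for some $A\ge0$,

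$$
|\tilde v_i|\le K_0+A\sum_{j\in S_i}q_j^2,\qquad v_i\ge5z^2A\,q_i^2-K_0 .
\tag{3}
$$

A positive quartic on-site term thus allows harmonic couplings of any strength and sign. Below, $K$ and the constants in $O(\cdot)$ never depend on $P$ or $M$.

### B. Ohmic and Drude dissipation at short times

We assume that $G$ has a termwise differentiable large-frequency expansion in integer powers of $1/|\nu|$, containing at least one odd power:

$$
G(\nu)\sim\nu^{-2}+\dots+\mu|\nu|^{-m-1}+\dots,\qquad\mu\ne0 .
\tag{4}
$$

Here $m\ge2$ is even and $m+1$ is the first odd exponent. The two standard baths qualify.

- *Ohmic:* $\gamma(z)=\gamma>0$ gives $m=2$ and $\mu=-\gamma$.
- *Drude:* $\gamma(z)=\gamma\omega_D/(\omega_D+z)$ gives $m=4$ and $\mu=\gamma\omega_D^2$.

The Matsubara sum of an even power is a Bernoulli polynomial on $[0,\beta]$. That of an odd power $|\nu|^{-j-1}$ is, near zero, a smooth function plus a multiple of $\tau^j\ln|\tau|$. Summing the logarithmic terms by Borel's lemma, we have on $[0,\beta)$

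$$
C(\tau)=C_1(\tau)+C_2(\tau)\,\tau^m\ln\tau,\qquad
C_1'(0)=-\tfrac12,\qquad
\kappa\equiv C_2(0)=-\frac{(-1)^{m/2}\mu}{\pi\,m!},
\tag{5}
$$

with $C_1$ and $C_2$ smooth. In particular $C'$ is bounded, $C''$ is a finite measure on the circle, and $\kappa\ne0$.

### C. Finite Trotter number

Let $\varepsilon=\beta/P$ and $u_\ell=\ell\varepsilon$. We consider actions of the form

$$
S_P=\frac\beta2\sum_{i=1}^M\ \sum_{n\bmod P}\frac{|q_{in}|^2}{\Gamma_n}
+\varepsilon\sum_{\ell=1}^PV_\alpha(q(u_\ell),u_\ell),
\tag{6}
$$

where $q_i(u_\ell)=\sum_nq_{in}e^{i\nu_nu_\ell}$. The partially averaged potential $V_\alpha$ is the Gaussian smearing of $V$ with variance $\alpha$ in each coordinate. We denote by $Z_P$ the integral of $e^{-S_P}$, normalized to one for $V=0$.

The method of Ref. [2] has $\alpha=0$, and its $\Gamma_n$ is $G_n$ with the kinetic term $\nu_n^2$ replaced by $\nu_{P,n}^2=(2/\varepsilon)^2\sin^2(\varepsilon\nu_n/2)$. For an Ohmic harmonic oscillator it gives

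$$
\langle q^2\rangle_P-\langle q^2\rangle=-\frac{\gamma}{6\pi}\,\varepsilon^2\ln P+O(\varepsilon^2).
\tag{7}
$$

The logarithm comes from the term $-\gamma|\nu_n|\nu_{P,n}^{-4}$ of the weight, since $\nu_{P,n}^{-4}=\nu_n^{-4}+\varepsilon^2\nu_n^{-2}/6+O(\varepsilon^4)$. Our result is the following.

**Theorem.** *Fix $\beta$, $\omega$, a bath satisfying (4), and $0<\delta<1$. For all sufficiently large $P$ there are weights $\Gamma_n=\Gamma_{-n}>0$ and a variance $\alpha\ge0$, independent of $V$ and $M$, such that every potential of Section II A satisfies*

$$
\frac1M\,\big|\ln Z_P-\ln Z\big|\le K\,P^{-6+\delta}.
\tag{8}
$$

*The constant depends only on $\beta$, $\omega$, the bath, $\delta$, and the constants in the assumptions on $V$.*

We prove (8) with $3\delta$ in place of $\delta$, which is equivalent.

## III. Choice of the Matsubara weights

### A. Filtered weights and their defects

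A *filter* is a smooth even function $0\le w(\theta)\le1$ that equals one for $|\theta|\le\pi/4$, is at least $1/4$ for $|\theta|\le\pi$, and vanishes for $|\theta|\ge5\pi/4$. Define

$$
C^0(\tau)=\frac1\beta\sum_nw(\varepsilon\nu_n)G_ne^{i\nu_n\tau},\qquad
\alpha=C(0)-C^0(0)\ge0 .
\tag{9}
$$

On the time mesh, $C^0$ has weights $\Gamma^0_n=\sum_{n'\equiv n\ (\mathrm{mod}\ P)}w(\varepsilon\nu_{n'})G_{n'}$. They equal $G_n$ for $|\varepsilon\nu_n|\le\pi/4$, and all of them exceed $\varepsilon^2/K$.

For a function $Q(c,\tau)$ we define the *defect* $\mathcal D[Q]$, and we also need the defect of a triangle:

$$
\begin{aligned}
\mathcal D[Q]&=\varepsilon\sum_\ell Q(C^0(u_\ell),u_\ell)-\int_0^\beta Q(C(\tau),\tau)\,d\tau,\\
D_\triangle&=\frac1\beta\Big[\sum_{n\bmod P}(\Gamma_n^0)^3-\sum_{n\in\mathbb Z}G_n^3\Big].
\end{aligned}
\tag{10}
$$

Put $y=c-C(0)$, and let $\sigma(\tau)=(\beta/\pi)^2\sin^2(\pi\tau/\beta)$ be the periodic version of $\tau^2$. We abbreviate

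$$
D_b=\mathcal D[y^b],\qquad D_\sigma=\mathcal D[\sigma y^2],\qquad
D_\Pi=\mathcal D[(y^2-\sigma/4)^2]=D_4-\tfrac12D_\sigma .
$$

To estimate them, take a smooth even cutoff $\chi$ that equals one near zero and vanishes for $|\theta|\ge\theta_1$, with $\theta_1$ small and fixed. Let the *slow* covariance $C_s$ have weights $\chi(\varepsilon\nu_n)G_n$. The *fast* parts are $R=C-C_s$ and $R^0=C^0-C_s$. For $|\tau|\le\beta/2$ and every $j$,

$$
|R|+|R^0|\le K_j\,\varepsilon\,(1+|\tau|/\varepsilon)^{-j},\qquad
|C_s'|+\int|C_s''|\le K,\qquad\int|R'|\le K\varepsilon .
\tag{11}
$$

The first bound follows by Poisson summation: the fast weights are $\varepsilon^2$ times functions of $\varepsilon\nu$ that, with all their derivatives, have integrals bounded uniformly in $\varepsilon$. The other two hold because $C_s$ is a smoothing of $C$ on the scale $\varepsilon$ and $C'$ has bounded variation.

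Now expand $y^b$ in powers of the fast part. For $\theta_1$ small enough, the terms of degree zero and one involve only frequencies $|\varepsilon\nu|\le\pi/4$, so their mesh sums equal their integrals. In the other terms we use (11) and $C_s-C(0)=O(\varepsilon+|\tau|)$. This gives

$$
D_1=\mathcal D[\sigma y]=0,\qquad D_b=O(\varepsilon^{b+1}),\qquad
\mathcal D[\sigma y^b]=O(\varepsilon^{b+3}).
\tag{12}
$$

Since $\Gamma_n^0=G_n$ on the support of $\chi$, the defects $D_2$ and $D_\triangle$ are unchanged if $C^0,C$ are replaced by $R^0,R$. Hence $D_2=\varepsilon\sum(R^0)^2-\int R^2$ and $D_\triangle=O(\varepsilon^5)$.

### B. Tuning the filter

We impose one condition on the filter:

$$
D_\triangle+\tfrac14D_\sigma+\zeta D_\Pi=0,\qquad
\zeta=\frac3{(m+1)(m+2)}-\frac14 .
\tag{13}
$$

Note that $-1/4<\zeta\le0$. For the Ohmic bath $\zeta=0$, and for the Drude bath $\zeta=-3/20$.

To show that (13) can be met, we compute its limit for a fixed filter. Let

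$$
g(\theta)=\sum_{j\in\mathbb Z}\frac{w(\theta+2\pi j)}{(\theta+2\pi j)^2},
$$

and let $d_\ell$ be the Fourier coefficients of the smooth periodic function $g(\theta)-1/[4\sin^2(\theta/2)]$. As $\varepsilon\to0$, the left side of (13) divided by $\varepsilon^5$ tends to

$$
\mathcal J(w)=\frac1\pi\int_0^\pi\Big(g^3+\frac{g'^2}4-\frac2{\theta^6}\Big)d\theta-\frac2{5\pi^6}
+\zeta\sum_{\ell\in\mathbb Z}d_\ell^2\,(|\ell|-d_\ell)^2 .
\tag{14}
$$

Indeed, $D_\triangle/\varepsilon^5$ is a Riemann sum in which the low frequencies cancel exactly. So is $D_\sigma/\varepsilon^5$, because $D_\sigma=\mathcal D[\sigma c^2]$ and

$$
\int\sigma C^2=\frac1\beta\sum_n\Big(\frac{G_{n+1}-G_n}{\nu_1}\Big)^2,
$$

with the same identity on the mesh. These two limits give the first two terms of (14).

For $D_\Pi$, Eq. (5) shows that the continuum function $(y^2-\sigma/4)^2$ behaves as $\tau^6$ times logarithms. Its sixth derivative is integrable on the circle, so its integral equals its mesh sum up to $O(\varepsilon^6)$. Moreover, $[C^0(u_\ell)-C(u_\ell)]/\varepsilon$ tends to $d_\ell$, with rapid decay in $\ell$ uniformly in $\varepsilon$. Dominated convergence gives the last term of (14).

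We now exhibit filters for which $\mathcal J$ has either sign.

(i) Let $w_0$ decrease from one to zero in a narrow interval around $\pi$, with $w_0(\theta)+w_0(2\pi-\theta)=1$ there. On $(0,\pi]$ we have $g=\theta^{-2}$ outside this interval. Inside it, $g$ and $g'$ stay bounded as the interval is shrunk by rescaling, because $\theta^{-2}$ and $(2\pi-\theta)^{-2}$ agree at $\pi$. The integral in (14) therefore tends to zero. Since $\zeta\le0$, we can fix the width so that $\mathcal J(w_0)<0$.

(ii) Let $w_1$ be $w_0$ times a monotone step from $1$ to $1/2$ at $|\theta|=\pi/2$. As the step is made steeper, its contribution $X$ to $\pi^{-1}\int_0^\pi g'^2$ diverges, while the variation of $g$ across it stays bounded. Thus $|d_\ell|\le K/(1+|\ell|)$ uniformly, and Parseval's identity gives $\sum\ell^2d_\ell^2=X+O(1)$. It follows that $\mathcal J(w_1)=(\tfrac14+\zeta)X+O(1)$. We fix a step steep enough to make this positive.

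For each large $P$, the intermediate value theorem now gives a filter $(1-s)w_0+sw_1$ that satisfies (13) exactly. All our estimates are uniform in $s\in[0,1]$.

### C. The correction kernel

The remaining defects will be cancelled by adding a small kernel $\eta$ to the covariance.

For a function $\Phi$ of $\tau>0$, write $[j,k]\Phi$ for the coefficient of $\tau^j\ln^k\tau$ in its expansion at zero. Consider the linear functional

$$
\Lambda=\lambda_{1,0}[1,0]+\lambda_{m+1,1}[m+1,1]+\lambda_{3,0}[3,0]+\lambda_{m+2,1}[m+2,1].
$$

It annihilates $1$, $\tau^2$, and the class $\mathcal N$ of functions of the form

$$
\sum_{j=4}^{m+1}c_j\tau^j+O(\tau^{m+2}).
$$

For the Ohmic bath $\mathcal N$ is simply $O(\tau^4)$.

In short-time expansions $y$ means $C(\tau)-C(0)$. Let $T$ be the convolution $C*C$ minus its Taylor polynomial of degree two at zero. From (5) and $G^2\sim\nu^{-4}+\dots+2\mu|\nu|^{-m-3}+\dots$ we find, modulo $\mathcal N$,

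$$
\begin{aligned}
4y^3&=-\tfrac12\tau^3+3\kappa\,\tau^{m+2}\ln\tau,\\
2\tau^2y&=-\tau^3+2\kappa\,\tau^{m+2}\ln\tau,\\
3T&=\tfrac14\tau^3-(2\zeta+\tfrac12)\kappa\,\tau^{m+2}\ln\tau .
\end{aligned}
\tag{15}
$$

The functions $y^4$, $\tau^2y^2$ and $yT$ belong to $\mathcal N$, and $\mathcal N$ is stable under multiplication by $C$. We set

$$
\lambda_{3,0}=D_\sigma-D_\Pi,\qquad\lambda_{m+2,1}=-\frac{D_\Pi}{2\kappa}.
\tag{16}
$$

Then (15) gives $\Lambda(4y^3)=-D_4$ and $\Lambda(2\tau^2y)=-D_\sigma$. It also gives $\Lambda(3T)=D_\sigma/4+\zeta D_\Pi$, which equals $-D_\triangle$ by (13). This is the purpose of the tuning.

Next we choose $\lambda_{m+1,1}$ so that $\Lambda(3y^2)=-D_3$, which is possible because $[m+1,1]y^2=-\kappa$ and $[1,0]y^2=0$. Finally we choose $\lambda_{1,0}$ so that $\Lambda(2y)=-D_2$, using $[1,0]y=-1/2$. All four coefficients are $O(\varepsilon^3)$. Expanding any polynomial $Q(c)$ in powers of $y$ and using (12), we obtain

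$$
\begin{gathered}
\Lambda\big(Q'(C)\big)=-\mathcal D[Q]+O(\varepsilon^6),\qquad
\Lambda\big(\tau^2Q'(C)\big)=-\mathcal D[\sigma Q]+O(\varepsilon^6),\\
\Lambda(3T)=-D_\triangle .
\end{gathered}
\tag{17}
$$

We realize $\Lambda$ by a kernel on a time scale $\rho$ with $\varepsilon\ll\rho\ll\beta$. Fix, in this order,

$$
\rho=\varepsilon^{\delta/(2m+20)},\qquad J=\Big\lceil\frac{4(2m+20)}\delta\Big\rceil,\qquad
r=(J+1)^2,\qquad N=\Big\lceil\frac{6r}\delta\Big\rceil .
\tag{18}
$$

Let $\eta(\tau)=\rho^{-1}\eta_*(|\tau|/\rho)$, with $\eta_*$ smooth and supported in $(1,2)$, satisfy

$$
\int_{-\beta/2}^{\beta/2}\eta(\tau)\,|\tau|^j\ln^k|\tau|\,d\tau=\lambda_{j,k},
\qquad0\le j\le J,\quad0\le k\le2N,
\tag{19}
$$

where all $\lambda_{j,k}$ other than the four above are zero. The functions $x^j\ln^kx$ are linearly independent on $(1,2)$, so $\eta_*$ can be taken in the span of a fixed dual basis. Its coefficients are $O(\varepsilon^3\rho^{-m-2}|\ln\rho|^{2N})$. Writing $\|\cdot\|_j$ for the $C^j$ norm, we get

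$$
\|\eta\|_6\le K\varepsilon^{3-\delta/2},\qquad\|\eta_*\|_j\le K_j\varepsilon^{3-\delta/2}.
\tag{20}
$$

The final covariance on the mesh is $C^0+\eta$, that is,

$$
\Gamma_n=\Gamma_n^0+\varepsilon\sum_\ell\eta(u_\ell)e^{-i\nu_nu_\ell}.
\tag{21}
$$

These weights are positive for large $P$, since the correction is $o(\varepsilon^2)$. The variance $\alpha$ remains that of (9), since $\eta(0)=0$.

Dissipation is essential in (16). The limit of $D_\Pi/\varepsilon^5$ is strictly positive for every filter: it could vanish only if each $d_\ell$ were $0$ or $|\ell|$, whereas $\sum d_\ell=-1/12$. The first variation of $(y^2-\tau^2/4)^2$ is $4y^3-\tau^2y$, and by (15) only its logarithmic term lies outside $\mathcal N$.

## IV. Error of a Feynman graph

Let $H$ be a multigraph without self-loops, not necessarily connected, with at most $N$ edges and $N+1$ vertices. For a smooth periodic function $f$ of the vertex times, put

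$$
I_H[f]=\int f(u)\prod_{\text{edges }(v,v')}C(u_v-u_{v'})\prod_vdu_v .
$$

Let $I_H^0$ and $I_H^P$ be the corresponding mesh sums with covariances $C^0$ and $C^0+\eta$. We prove that

$$
\big|I_H^P[f]-I_H[f]\big|\le K\varepsilon^{6-\delta}\|f\|_r .
\tag{22}
$$

The constant may depend on $N$, but it is important that $r$ was fixed before $N$.

Take a pair of vertices, called *roots*, joined by $b\ge1$ edges. We associate two quantities with it.

- Remove the $b$ edges, fix the time difference of the roots at $\tau$, and integrate over everything else. The even part of the result is $F(\tau)$. A derivative in $\tau$ can be applied to either root, up to a sign, because their common shift is integrated.
- For each path of two edges between the roots, remove these two edges as well and identify the three vertices. The sum of the resulting integrals is $a$.

Similarly, let $t$ be the sum, over all triangles of three edges in $H$, of the integral with those edges removed and their vertices identified. Since a triangle has three sides,

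$$
\sum_{\text{pairs}}b\,C(0)^{b-1}a=3t .
\tag{23}
$$

### A. The error for filtered weights

We first show that

$$
I_H^0[f]-I_H[f]=\sum_{\text{pairs}}\Big\{F(0)\,\mathcal D[c^b]+\tfrac12F''(0)\,\mathcal D[\sigma c^b]\Big\}
+tD_\triangle+O(\varepsilon^6\|f\|_6).
\tag{24}
$$

Normalize $\|f\|_6=1$ and take $\theta_1<\pi/(8N+8)$. Applying the cutoff $\chi$ to each variable of $f$ changes it by $O(\varepsilon^{6-j})$ in $C^j$, and so changes both sides of (24) by $O(\varepsilon^6)$. We may thus assume that $f$ contains only slow frequencies.

Split each edge into its slow and fast parts and expand. By (11), a term with $l$ fast edges is $O(\varepsilon^{l+l'})$, where $l'$ is the number of edges in a spanning forest of the fast subgraph.

If the fast edges themselves form a forest, the mesh sum and the integral are exactly equal. Indeed, frequency conservation determines each fast frequency as a sum of slow ones, of size less than $\pi/(4\varepsilon)$. In this range $R^0$ and $R$ have the same weights, and conservation modulo $2\pi/\varepsilon$ is exact conservation.

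Up to $O(\varepsilon^6)$, three kinds of terms remain.

*(i) Two, three or four parallel fast edges, and no others.* The edges outside this pair give the same function $F_s(\tau)$ on the mesh and in the continuum, namely $F$ with $C$ replaced by $C_s$. No edge of $F_s$ joins the roots. Taking two derivatives at one root and one at the other, we get $|F_s'''|\le K$ from (11). Hence

$$
F_s(\tau)=F_s(0)+\tfrac12F_s''(0)\,\sigma(\tau)+O(|\tau|^3).
$$

The remainder multiplies at least two fast edges and contributes $O(\varepsilon^6)$. In the other two terms we can restore the contributions with zero or one fast edge, which have no defect, and those with five or more, which are $O(\varepsilon^6)$. The result is $F_s(0)\mathcal D[c^b]+\tfrac12F_s''(0)\mathcal D[\sigma c^b]$.

*(ii) Two parallel fast edges and one fast edge elsewhere.* Let $F_1$ be the part of $F$ with exactly one fast edge. Both $F_1$ and $F_1'$ are $O(\varepsilon^2)$, since we can differentiate at a root that this edge does not touch. The contribution is therefore

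$$
F_1(0)\binom b2C(0)^{b-2}D_2+O(\varepsilon^6)=F_1(0)\,\mathcal D[c^b]+O(\varepsilon^6).
$$

*(iii) A fast triangle.* The rest of the graph is Lipschitz in the three times. Its value at coincident times changes by $O(\varepsilon)$ when $C_s$ is replaced by $C$. These terms give $tD_\triangle+O(\varepsilon^6)$.

Terms of $F(0)$ with two or more fast edges are $O(\varepsilon^3)$, so $F(0)=F_s(0)+F_1(0)+O(\varepsilon^3)$. Taking one derivative at each root and using (11) gives $F''(0)=F_s''(0)+O(\varepsilon)$. Since $\mathcal D[c^b]=O(\varepsilon^3)$ and $\mathcal D[\sigma c^b]=O(\varepsilon^5)$, this proves (24).

### B. Leading short-time terms

We next show that

$$
F(\tau)-F(0)-\tfrac12F''(0)\tau^2-aT(\tau)\in\mathcal N .
\tag{25}
$$

For $\tau\ne0$, differentiate $m/2+1$ times at the first root, and then as many times at the second. Each derivative acts on $f$, acts on an edge at that root, or produces a boundary term in which another vertex merges with the root.

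A boundary term survives only if the integrand jumps when the vertex crosses the root. This requires that an edge between them has already been differentiated. Each merger thus uses at least two derivatives.

By (5), the pointwise derivatives of $C$ of order below $m$ are bounded, and the $m$th has a logarithmic singularity. There are two cases.

- An edge that does not join the roots receives at most $m/2+1\le m$ derivatives. It can be unbounded only for $m=2$, and at most two such edges occur. Their logarithms have a bounded integral.
- An edge joining the roots appears only after a merger, so it receives at most $m$ derivatives. It is unbounded only if there is exactly one merger, caused by the jump of $C'$, and all the other derivatives act on this edge.

The unbounded terms therefore correspond to paths of two edges between the roots. Their coefficients are undifferentiated graphs, hence Lipschitz in $\tau$, and can be evaluated at $\tau=0$ with a bounded error. Their sum is then $a$ times the corresponding terms for the graph $C*C$. Thus $F-a\,C*C$ has a bounded derivative of order $m+2$ for small $\tau>0$.

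Now apply only two derivatives at the first root and one at the second. The only terms discontinuous at $\tau=0$ consist of a merger followed by one derivative of an edge joining the roots. Their jump is again $a$ times that for $C*C$. So $F-a\,C*C$ is even and of class $C^3$ near zero, and has no linear or cubic term. Taylor's formula on $\tau>0$ gives (25).

### C. Action of the correction kernel

Let $\Phi=bC^{b-1}F$. We claim that

$$
\int_{-\beta/2}^{\beta/2}\eta(\tau)\Phi(\tau)\,d\tau=\Lambda(\Phi)+O(\varepsilon^6\|f\|_r).
\tag{26}
$$

We use the sector decomposition of Hepp and Speer [15] on the Mellin transform $\widetilde\Phi(s)=\int_0^\infty\tau^{-s-1}\Phi(\tau)\,d\tau$, with a smooth cutoff that restricts $\tau$ to a small fixed interval.

Fix the cyclic order of the $n$ vertices. By a smooth partition of unity, one specified gap between neighbours may be assumed to exceed $\beta/2n$, and we cut the circle there. Every edge length, and $\tau$ itself, is then a sum of some of the other $n-1$ gaps. Order these gaps by increasing size and write the $l$th as

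$$
x_l=\beta\,t_lt_{l+1}\cdots t_{n-1},\qquad0\le t_l\le1 .
$$

The Jacobian is proportional to $\prod t_l^{\,l-1}$. Each sum of gaps is its largest gap times a positive smooth function. By (5), $\widetilde\Phi$ is therefore a finite sum of integrals

$$
\int_{[0,1]^{n-1}}\Psi(t,s)\prod_lt_l^{\,l-1}\ln^{k_l}t_l\ \prod_{l\ge l_0}t_l^{-s-1}\,dt,
\qquad\sum_lk_l\le N,
$$

where $\Psi$ is smooth in $t$ and entire in $s$.

For $\operatorname{Re}s<J+1$, the integrations with $l\ge J+2$ converge as they stand. In each of the other variables we Taylor expand $\Psi$ to degree $J$. This uses at most $(J+1)^2=r$ derivatives of $f$, whatever the size of the graph. It continues $\widetilde\Phi$ to $\operatorname{Re}s<J+1$, with poles of order at most $2N$ at $s=0,\dots,J$ and polynomial growth in $\operatorname{Im}s$.

The polar parts define the coefficients $[j,k]\Phi$. A remainder $O(\tau^j)$ has no pole to the left of $j$ and at most a simple one at $j$. This definition thus agrees with the pointwise expansions used above, and $\Lambda$ still vanishes on $\mathcal N$.

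By Mellin inversion, the left side of (26) is

$$
\frac1{\pi i}\int_{\operatorname{Re}s=-1/2}\rho^s\,\widetilde\Phi(s)\Big[\int\eta_*(x)x^s\,dx\Big]ds .
$$

The bracket decays faster than any power of $\operatorname{Im}s$, so we can move the contour to $\operatorname{Re}s=J+1/2$. By (19), the poles give $\Lambda(\Phi)$. By (18) and (20), the remaining integral is $O(\varepsilon^{3-\delta/2}\rho^J\|f\|_r)=O(\varepsilon^6\|f\|_r)$. This proves (26).

### D. Cancellation

Expand $I_H^P$ in $\eta$. By (20), terms with two or more factors of $\eta$ are $O(\varepsilon^{6-\delta})$.

A term with one factor is a filtered graph with one edge fewer and test function $f\eta$. By (24) and (12), replacing it by its continuum value costs $O(\varepsilon^3\|f\eta\|_6)=O(\varepsilon^{6-\delta}\|f\|_6)$. Using (26), we obtain

$$
I_H^P[f]-I_H^0[f]=\sum_{\text{pairs}}\Lambda\big(bC^{b-1}F\big)+O(\varepsilon^{6-\delta}\|f\|_r).
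$$

By (25) and (17), each summand equals

$$
-F(0)\,\mathcal D[c^b]-\tfrac12F''(0)\,\mathcal D[\sigma c^b]-\tfrac13\,b\,C(0)^{b-1}a\,D_\triangle+O(\varepsilon^6\|f\|_r).
$$

In view of (23), the sum cancels the explicit terms of (24). This proves (22).

## V. The interacting many-body system

### A. Moments uniform in the system size

We need an a priori estimate, for which we follow the method of Kozitsky and Pasurek [16].

Let $\psi_i$ be independent centered Gaussian paths with variance at most $C(0)$. Let $d\bar u$ be a positive measure of mass $\beta$ on the time circle. Consider the normalized average $\langle\cdot\rangle$ with additional weight

$$
\exp\Big[-\int V_{\alpha'}(\psi(u),u)\,d\bar u-W'(\psi)\Big],\qquad0\le\alpha'\le C(0),
$$

where $W'$ is a sum of uniformly bounded terms and each site enters boundedly many of them. *Then the law of each single path $\psi_i$ has density at most $K$ with respect to its Gaussian law.*

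To prove this, note that smearing preserves (3), with a new $K_0$. Put $Y_i=\int\psi_i^2\,d\bar u$ and $A'=4z^2A$. Condition on all paths other than $\psi_i$, and bound the conditional normalization from below by Jensen's inequality. The conditional density is then at most

$$
K\exp\Big[-A'Y_i+2A\sum\nolimits'_jY_j\Big],
$$

where the primed sum has at most $z^2$ terms, all with $j\ne i$.

The number $B=\max_j\langle e^{A'Y_j}\rangle$ is finite by (3). Hölder's inequality gives $\langle\exp(2A\sum'Y_j)\rangle\le B^{1/2}$. Hence $B\le KB^{1/2}$, so $B\le K^2$. Averaging the conditional density proves the claim.

By Hölder's inequality again, products of boundedly many local factors of polynomial growth have bounded averages.

### B. Integration of the high Fourier components

Put $h=\varepsilon^{\delta/r}$ and write $q=\phi+\xi$, with independent Gaussian parts, where $\phi$ has weights $\max(G_n-h^2,0)$. Since $G\le\nu^{-2}$, the path $\phi$ contains only frequencies $|\nu|\le1/h$. We use the same $\phi$ in the continuum and on the mesh.

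In both cases the remaining weights are positive. On the mesh this follows from (21), because $\Gamma_n^0=G_n$ wherever $G_n>h^2$. Call $\Xi$ the covariance of $\xi$, and set $\alpha=0$ in the continuum. In both cases

$$
\alpha+\Xi(0)=\frac1\beta\sum_n\min(G_n,h^2)\le Kh,
$$

so $|\Xi|\le Kh$. We treat the two cases together, with $d\bar u$ denoting either $du$ or the mesh sum.

We integrate out $\xi$ using a truncated solution of Polchinski's equation [17]. For functionals of a path $\psi$, define

$$
\mathcal L=\frac12\sum_i\iint\Xi(u-u')\frac{\delta^2}{\delta\psi_i(u)\,\delta\psi_i(u')},\qquad
(W,W')=\sum_i\iint\Xi(u-u')\frac{\delta W}{\delta\psi_i(u)}\frac{\delta W'}{\delta\psi_i(u')} .
$$

For $0\le x\le1$ let $U_x=V_{\alpha+x\Xi(0)}$. Consider graphs whose edges are $\Xi$ and whose vertices are derivatives of the local terms of $U_x$. On such a graph $\mathcal L$ adds one edge in all possible ways. The terms with a self-loop reproduce $\partial_xU_x$; let $\mathcal L'$ denote the others. Set

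$$
W^{(0)}=\int U_x\,d\bar u,\qquad
(l+1)W^{(l+1)}=\mathcal L'W^{(l)}-\frac12\sum_{j=0}^l\big(W^{(j)},W^{(l-j)}\big).
\tag{27}
$$

By induction, $W^{(l)}$ is a sum of connected graphs without self-loops, with $l$ edges and at most $l+1$ vertices. There are $O(M)$ terms, since local terms joined by an edge must share a site. Their combinatorial coefficients are the same on the mesh and in the continuum.

For $W_x=\sum_{l=0}^Nx^lW^{(l)}$, the recursion shows that the residual

$$
\mathcal R_x=(\partial_x-\mathcal L)W_x+\tfrac12(W_x,W_x)
$$

is a sum of $O(M)$ graphs, each with more than $N$ edges.

To make $e^{-W_x}$ integrable, we multiply every vertex of $W^{(l)}$, $l\ge1$, by a smooth cutoff. It equals one when all its field arguments are at most $L=h^{-1/(2p)}$ in size, and vanishes when one exceeds $2L$. Each such graph is then bounded by $Kh^lL^{p(l+1)}\le K$, so Section V A applies. The cutoffs add to $\mathcal R_x$ a further $O(M)$ terms of polynomial growth, each of which vanishes unless one of its arguments exceeds $L$.

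Gaussian integration by parts gives

$$
\frac d{dx}\ln\mathbb E\,e^{-W_x(\phi+\sqrt{1-x}\,\xi)}=-\langle\mathcal R_x\rangle .
\tag{28}
$$

By Section V A, the graphs with more than $N$ edges contribute $O(Mh^N)=O(M\varepsilon^6)$. The cutoff terms are controlled by Gaussian tails at $L$, and contribute less than $M$ times any power of $\varepsilon$.

At $x=0$ the expectation in (28) is $Z$ or $Z_P$. Writing $W$ and $W_P$ for the two functionals at $x=1$, we conclude that

$$
\ln Z=\ln\mathbb E\,e^{-W(\phi)}+O(M\varepsilon^6),\qquad
\ln Z_P=\ln\mathbb E\,e^{-W_P(\phi)}+O(M\varepsilon^6).
\tag{29}
$$

### C. Comparison of the effective actions

The vertices of $W$ and $W_P$ are identical, since $U_1$ is the same in both. Their edges are $C-C_\phi$ and $C^0+\eta-C_\phi$, where $C_\phi$ is the covariance of $\phi$.

Expand the edges and absorb the factors $C_\phi$, together with the vertices, into a test function. Then $W_P-W$ is a sum of $O(M)$ differences $I_H^P[f]-I_H[f]$.

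Each time derivative of $\phi$ or $C_\phi$ costs at most a factor $1/h$. Hence $\|f\|_r$ is at most $h^{-r}$ times a polynomial in the quantities $\sum_n|\phi_{in}|$, for boundedly many sites $i$. Their Gaussian moments are bounded by powers of $\ln P$, because $\sum_{|\nu_n|\le1/h}G_n^{1/2}=O(\ln P)$.

Section V A applies to every convex combination of $W$ and $W_P$. In each of the corresponding measures, (22) gives

$$
\big\langle|W_P-W|\big\rangle\le KM\,\varepsilon^{6-\delta}h^{-r}(\ln P)^K=O(M\varepsilon^{6-3\delta}).
$$

Integrating along the segment from $W$ to $W_P$ and using (29) proves the theorem. ∎

The functionals $W$ and $W_P$ serve only in the proof. The action to be simulated is (6).

## VI. Applications

### A. Thermal averages

Let $O$ be an observable such that $V+sO$ satisfies the assumptions of Section II A uniformly for small real $s$. At fixed $M$, the function

$$
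\Delta(s)=\ln Z_P[V+sO]-\ln Z[V+sO]
$$

is $O(P^{-6+\delta})$ on an interval around zero. Its derivatives are differences of cumulants, which are bounded uniformly in $P$ by Section V A. The Landau–Kolmogorov inequality then gives $|\Delta^{(j)}(0)|\le K_nP^{-(6-\delta)(1-j/n)}$ for every $n>j$.

Thus the estimator $P^{-1}\sum_\ell O_\alpha(q(u_\ell),u_\ell)$ has bias $O(P^{-6+\delta'})$ for every $\delta'>\delta$. The same holds for susceptibilities and, with periodic sources, for correlation functions at fixed Matsubara frequency. Unlike the constant in (8), the constants in this subsection may depend on $M$.

### B. Double well and $\phi^4$ lattice

Both models of Ref. [2], the Ohmic double well and the $\phi^4$ chain with Drude damping, satisfy our assumptions for every coupling, every positive temperature and every nonzero damping. So does the $\phi^4$ lattice in any dimension, including at its critical point, since no decay of correlations was assumed. Partial averaging amounts to the replacements

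$$
(1-q^2)^2\ \to\ q^4-(2-6\alpha)q^2+1-2\alpha+3\alpha^2,\qquad
(q_i-q_j)^2\ \to\ (q_i-q_j)^2+2\alpha .
$$

A Josephson coupling $\cos(q_i-q_j)$ between confined coordinates is simply multiplied by $e^{-\alpha}$.

An existing Fourier PIMC code therefore needs only new coefficients, and its cost per sweep is unchanged. The coefficients follow from the scalar equation (13), a linear system whose size does not depend on $P$, and the transform (21). A bias $\epsilon$ in the free energy per site is reached with $P=O(\epsilon^{-1/(6-\delta)})$ slices at any system size, compared with order $\epsilon^{-1/2}$ for a second-order method.

The result is asymptotic. We have not optimized the constants, which can be very large for small $\delta$ or weak damping, and we report no simulations, so the value of $P$ at which the gain appears is not determined. The bound concerns the systematic error at fixed temperature and says nothing about autocorrelation times. Two questions remain open: whether actions of the form (6) can exceed order six, and whether the construction extends to baths that couple different sites, as in arrays of shunted junctions.
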